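\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Setting}[Theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Zge}{\mathbb{Z}_{\geq0}}
\newcommand{\Qa}{\tilde{\mathbb{Q}}}
\newcommand{\Za}{\tilde{\mathbb{Z}}}
\newcommand{\Qtot}[1]{\mathbb{Q}_{{\rm tot},#1}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Near}{{\rm Near}}

\begin{document}

\title{Local-global principles and decidable expansions\\ by a subfield}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring of all algebraic integers and the fields of totally $S$-adic numbers
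owe their decidability to geometric local-global principles.
We determine all subfields that can be named in these structures without losing
decidability: they are exactly the subfields of finite index, and this index is at most two.
For every other subfield, one fixed formula defines $\Z$, and every Galois invariant
arithmetical relation becomes definable.
In particular, the totally real numbers with a predicate for the totally $p$-adic ones
among them are undecidable. Hilbert's tenth problem for this pair is nevertheless decidable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decidability from local-global principles}

Most rings of algebraic numbers whose decision problem has been settled are undecidable.
The best known exceptions are henselian, real closed, or subject to a geometric
local-global principle, which reduces the existence of points on varieties to local questions.

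Two such structures are canonical.
The first is the ring $\Za$ of all algebraic integers.
Its local-global principle is due to Rumely \cite{Rumely}, and its decidability to
van den Dries \cite{vdD}.
Prestel and Schmid \cite{PS} proved that the rings of real algebraic integers and of
$p$-adic algebraic integers are decidable as well.
The second is the field $\Qtot{S}$, the largest extension of $\Q$ in which a given
finite set $S$ of primes, possibly including $\infty$, splits completely.
It satisfies a local-global principle by \cite{MB} and \cite{GPR}.
It is decidable by \cite{FHV} for $S=\{\infty\}$ and by \cite{Ershov} in general,
see also \cite{Fehm2}.
Fehm \cite{Fehm} placed these fields in the elementary classes of
${\rm P}S^\tau{\rm CC}$ fields, and showed that their holomorphy domains are diophantine.

\subsection{Naming a subfield}

The classical decidable fields tolerate predicates for many subfields.
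By Keisler \cite{Keisler}, the pair $(\Qa,E)$ is decidable for every decidable subfield
$E$ of the field $\Qa$ of algebraic numbers.
By A.~Robinson \cite{ARobinson}, so is $\R$ with a predicate for the real algebraic numbers.

One may therefore ask whether the local-global structures can be combined.
Is $\Za$ decidable together with its subring of $p$-adic algebraic integers?
Is $\Qa$ decidable together with the totally real and the totally $p$-adic numbers?
In both examples each constituent is decidable.
We show that both answers are negative, and we classify all expansions of $\Za$ and
$\Qtot{S}$ by a subfield.

\subsection{Results}

\begin{Theorem}\label{thm1}
For a subfield $E$ of $\Qa$ the following are equivalent:
\begin{enumerate}
\item The theory of the pair of rings $(\Za,\Za\cap E)$ is decidable.
\item $[\Qa:E]<\infty$, that is, $E=\Qa$ or $E$ is real closed.
\end{enumerate}
A single formula without parameters defines $\Z$ in all the other pairs.
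\end{Theorem}

\begin{Theorem}\label{thm2}
Let $S\neq\emptyset$. For a subfield $E$ of $\Qtot{S}$ the following are equivalent:
\begin{enumerate}
\item The theory of the pair of fields $(\Qtot{S},E)$ is decidable.
\item $[\Qtot{S}:E]<\infty$.
\item $E=\Qtot{S}$, or $\infty\notin S$ and $E=\Qtot{S}\cap R$ for a real closed field $R\subseteq\Qa$.
\end{enumerate}
A single formula without parameters, depending only on $S$, defines $\Z$ in all the other pairs.
\end{Theorem}

Thus naming \emph{any} proper subfield of the totally real numbers makes $\Z$ definable.

\begin{Corollary}\label{cor1}~
\begin{enumerate}
\item Let $\mathcal{S}$ be a family of nonempty finite sets of primes.
The structure $(\Qa,(\Qtot{S})_{S\in\mathcal{S}})$ is decidable if $|\mathcal{S}|\leq1$,
and defines $\Z$ otherwise.
\item The expansion of $\Za$, or of $\Qtot{S}$ with $S\neq\emptyset$, by an automorphism
$\sigma$ is decidable if $\sigma^2=1$, and defines $\Z$ otherwise.
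\end{enumerate}
\end{Corollary}

The definability of $\Z$ holds throughout the algebraic part of the class studied in \cite{Fehm}.
We use the notation of that paper, which is recalled in Section~\ref{sec:quoted}.

\begin{Theorem}\label{thm3}
Let $F$ be a ${\rm P}S^\tau{\rm CC}$ field which is algebraic over the number field $K$,
and suppose that $\mathcal{S}^\tau_{\mathfrak p}(F)\neq\emptyset$ for some $\mathfrak p\in S$.
If $K\subseteq E\subseteq F$ and $F/E$ is an infinite Galois extension, then $\Z$ is
definable in $(F,E)$ with parameters from $K$.
\end{Theorem}

In the undecidable cases we can describe the definable sets.
Call a set of tuples of algebraic numbers \emph{arithmetical} if its set of codes, in a
computable presentation of $\Qa$, is definable in the ring $\Z$.

\begin{Theorem}\label{thm4}
In each undecidable pair of Theorems \ref{thm1} and \ref{thm2}, every
$\Gal(\Qa/\Q)$-invariant arithmetical relation is definable without parameters.
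If $E$ is arithmetical and Galois over $\Q$, then no other relation is definable without parameters.
\end{Theorem}

The existential level behaves differently. There the local-global principle is still effective.

\begin{Theorem}\label{thm5}
Let $S\subseteq T$ be finite sets of primes.
There is an algorithm that decides whether a system of polynomial equations and inequations
over $\Q$ has a solution in $\Qtot{T}^m\times\Qtot{S}^n$.
In particular, $\Z$ is not diophantine in $(\Qtot{S},\Qtot{T})$.
\end{Theorem}

All results concern characteristic zero.
The analogous questions over global function fields involve the theory of
$\mathbb{F}_q((t))$, and we do not settle them.

\subsection{Methods and earlier work}

We regard an algebraic number as a function on the places above a fixed prime.
The elements of a subfield $E$ are constant along the Galois orbits over $E$, so quantifying
over $E$ lets a formula compare values at different places.
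Along an infinite orbit one can then lay out an approximation to the sequence $0,1,\dots,n$
and check it step by step.

Recognizing integers by closure under the successor function goes back to
R.~M.~Robinson \cite{RMRobinson} and J.~Robinson \cite{JRobinson}.
The closest precedent for our use of constants is Cherlin's work on rings of continuous
functions \cite{Cherlin}.
J.~Robinson's theorem on totally real integers already gives the undecidability in
Theorem~\ref{thm1} for $E=\Qtot{\{\infty\}}$.
Other definitions of $\Z$ in rings of algebraic integers, such as \cite{MRS} and
\cite{Springer}, likewise cover cases in which $\Za\cap E$ is itself undecidable.
Our formula uses no arithmetic property of $E$.
Cherlin and Jarden \cite{CJ} proved undecidability results for $\Qa$ with two or more
random automorphisms.
On the decidable side we use Galois stratification, due to Fried and Sacerdote \cite{FS},
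with local conditions added in the spirit of \cite{FHV}.

\section{Preliminaries and Notation}

\subsection{Places}

A \emph{prime} is a prime number or $\infty$.
We write $\Q_p$ for the completion of $\Q$ at $p$, so that $\Q_\infty=\R$, and $\Qa_p$
for its algebraic closure.
We view $\Qa$ as a subfield of $\mathbb{C}$, and write $\Gal(L)$ for the absolute Galois
group of a field $L$.

For $F\subseteq\Qa$ let $M_p(F)$ be the set of absolute values $|\cdot|_P$ on $F$ that
extend the usual absolute value $|\cdot|_p$ of $\Q$. We call them the \emph{places} above $p$.
For $\mathbf a\in F^k$ put $\|\mathbf a\|_P=\max_i|a_i|_P$.
The set $M_p(F)$ is the inverse limit of the finite sets $M_p(L)$, where $L\subseteq F$
runs over number fields.
In particular, for fixed $a\in F$ the function $P\mapsto|a|_P$ takes finitely many values.

Let $X\subseteq M_p(F)$.
A subset of $X$ is a \emph{cylinder} if membership in it depends only on the restriction
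to some number field $L\subseteq F$.
Weak approximation in a sufficiently large number field gives the following.

\begin{Lemma}\label{WA}
Let $X$ be the disjoint union of cylinders $W_1,\dots,W_k$, let $a_1,\dots,a_k\in F$,
and let $\epsilon>0$.
Then there is $x\in F$ with $|x-a_i|_P<\epsilon$ for all $i$ and all $P\in W_i$.
\end{Lemma}

\subsection{Quoted results}\label{sec:quoted}

Let $K$ be a number field, $S$ a finite set of orderings and valuations of $K$, and $\tau=(e,f)$.
For $F\supseteq K$ and $\mathfrak p\in S$, the set $\mathcal{S}^\tau_{\mathfrak p}(F)$
consists of the orderings above $\mathfrak p$, respectively of the $p$-valuations above
$\mathfrak p$ whose relative ramification index is at most $e$ and whose relative residue
degree divides $f$.
The field $F$ is ${\rm P}S^\tau{\rm CC}$ if smooth geometrically irreducible $F$-varieties
satisfy the Hasse principle with respect to the corresponding real and $p$-adic closures.
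For $K=\Q$ and $\tau=(1,1)$, the field $\Qtot{S}$ is an example.

\begin{Theorem}[{\cite[Theorem 1.2]{Fehm}}]\label{holomorphy}
If $F$ is ${\rm P}S^\tau{\rm CC}$ and $\mathfrak p\in S$, then the intersection
$R^\tau_{\mathfrak p}(F)$ of the valuation rings, respectively positive cones, of the elements
of $\mathcal{S}^\tau_{\mathfrak p}(F)$ is diophantine in $F$ with parameters from $K$.
\end{Theorem}

\begin{Theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{MB}
Let $V$ be a smooth geometrically irreducible quasi-projective variety over a number field $L$.
Let $\Sigma$ be a finite set of places of $L$, and let $\Omega_w\subseteq V(L_w)$ be
nonempty and open for $w\in\Sigma$.
Then there are a finite extension $L'/L$ in which every $w\in\Sigma$ splits completely and a
point of $V(L')$ that every $L$-embedding $L'\to L_w$, $w\in\Sigma$, maps into $\Omega_w$.
\end{Theorem}

The next lemma is the standard consequence of the Chebotarev density theorem, the Weil
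bounds and Hensel's lemma that underlies \cite{Ekedahl}.

\begin{Lemma}\label{Cheb}
Let $U$ be a smooth geometrically irreducible curve over a number field $L$, let $Y\to U$ be a
connected finite \'etale Galois cover with group $H$, and let $h\in H$.
For infinitely many finite places $w$ of $L$ there is a nonempty open subset of $U(L_w)$
at whose points the image of $\Gal(L_w)$ in $H$ is conjugate to $\langle h\rangle$.
\end{Lemma}

We also use the decidability of $\R$ and $\Q_p$, their quantifier elimination
(see \cite{PR} for $\Q_p$), and effective elimination theory over $\Q$ \cite[Chapter 19]{FJ}.

\section{Defining the Integers}\label{sec:define}

\noindent
This section contains the formula that defines $\Z$.

\begin{Setting}\label{setting}~
\begin{itemize}
\item $E\subseteq F\subseteq\Qa$ are fields, and $F/E$ is Galois.
\item $p$ is a prime, and $X\subseteq M_p(F)$ is nonempty and stable under $\Gal(F/E)$.
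\item $B=\{b\in F: |b|_P\leq1\mbox{ for all }P\in X\}$.
\item $\lambda=1/p$ if $p\neq\infty$, and $\lambda=2$ if $p=\infty$. Moreover, $\kappa=\lambda^4$.
\end{itemize}
\end{Setting}

We work in the structure $(F,B,E)$. For $c\in\Q$ we write $|c|=|c|_p$. Note that $|\lambda|\geq2$.

\begin{Definition}
For $\mathbf a=(a_1,\dots,a_k)$ let $\Near(\mathbf a;r)$ be the formula
$$
 \neg(\exists b_1,\dots,b_k\in B)(b_1a_1+\dots+b_ka_k=r).
$$
\end{Definition}

\begin{Lemma}\label{near}
Let $\mathbf a\in F^k$ and $r\in F^\times$.
\begin{enumerate}
\item[(N1)] If $k\|\mathbf a\|_P<|r|_P$ for some $P\in X$, then $\Near(\mathbf a;r)$ holds.
\item[(N2)] If $\Near(\mathbf a;r)$ holds, then $\|\mathbf a\|_P\leq|r|_P$ for some $P\in X$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(N1) is the triangle inequality.

(N2): Suppose that $\|\mathbf a\|_P>|r|_P$ for all $P\in X$.
After omitting zero coordinates we may assume that all $a_i$ are nonzero.
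Partition $X$ into possibly empty cylinders $W_1,\dots,W_k$ with $|a_i|_P>|r|_P$ on $W_i$.
By Lemma~\ref{WA} choose $e_i\in F$ for $i<k$ close to $1$ on $W_i$ and close to $0$ elsewhere.
Then $e_k=1-\sum_{i<k}e_i$ has the same property with respect to $W_k$.
The numbers $|r/a_i|_P$ take finitely many values, which are less than $1$ on $W_i$.
So if the approximations are close enough, then $b_i=e_ir/a_i$ lies in $B$ for all $i$.
Since $\sum_i b_ia_i=r$, the formula $\Near(\mathbf a;r)$ fails.
\end{proof}

\begin{Lemma}\label{cylinders}
Suppose that $X$ contains an infinite $\Gal(F/E)$-orbit, and let $n\geq0$.
Then there are pairwise disjoint nonempty cylinders $W_0,\dots,W_n\subseteq X$ that all
have the same image in $M_p(E)$.
\end{Lemma}

\begin{proof}
Choose $P\in X$ and $\sigma_0,\dots,\sigma_n\in\Gal(F/E)$ such that the places $\sigma_iP$
are distinct.
They lie in pairwise disjoint cylinders $V_0,\dots,V_n$.
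Then $W=\bigcap_i\sigma_i^{-1}V_i$ is a cylinder containing $P$, and the cylinders
$W_i=\sigma_iW\subseteq V_i$ are as required.
\end{proof}

\begin{Definition}\label{formula}
Let $\varphi_p(y)$ be the formula which states that there exists $w$ such that for every
$\eta\in E^\times$ there exist $x,z$ with the following properties:
\begin{enumerate}
\item[(F1)] $x\in\lambda wB$.
\item[(F2)] $\Near(x-1,\,z;\,\eta)$.
\item[(F3)] For all $c,d,r\in E$ with $\eta\in rB$, the formula $\Near(x-c,\,z-d;\,r)$ implies
$$
 \Near(w-c,\,y-d;\,\kappa r)\ \vee\ \Near(x-\lambda c,\,z-d-1;\,\kappa r).
$$
\end{enumerate}
\end{Definition}

Informally, the values of $(x,z)$ start at $(1,0)$ and follow the map
$(c,d)\mapsto(\lambda c,d+1)$ until they reach $(w,y)$.
The first coordinate bounds the number of steps independently of the precision $\eta$.
This is needed because $\Z$ is not closed in $\Q_p$ for $p\neq\infty$.

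\begin{Proposition}\label{main}
Under Setting~\ref{setting} the following holds:
\begin{enumerate}
\item $\varphi_p(F)\subseteq\Zge$.
\item If $X$ contains an infinite $\Gal(F/E)$-orbit, then $\varphi_p(F)=\Zge$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1): Let $\varphi_p(y)$ hold with witness $w$.
Choose $N\geq1$ with $|\lambda|^N>|\lambda w|_P+1$ for all $P\in X$.
Let $\eta\in\Q^\times$ with $|\kappa^N\eta|\leq1$, and let $x,z$ satisfy (F1)--(F3).
For $i\geq0$ consider the statement
$$
 (H_i)\qquad \Near(x-\lambda^i,\,z-i;\,\kappa^i\eta).
$$
Then $(H_0)$ is (F2).
If $(H_N)$ were true, (N2) and (F1) would give $P\in X$ with
$|\lambda|^N\leq|x|_P+1\leq|\lambda w|_P+1$, contrary to the choice of $N$.
Hence there is $i<N$ such that $(H_i)$ holds and $(H_{i+1})$ fails.
Apply (F3) with $c=\lambda^i$, $d=i$ and $r=\kappa^i\eta$.
We get $\Near(w-\lambda^i,\,y-i;\,\kappa^{i+1}\eta)$, so by (N2)
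$$
 |y-i|_P\leq|\kappa^N\eta|\quad\mbox{for some }P\in X.
$$
The numbers $|y-i|_P$ with $0\leq i<N$ and $P\in X$ form a finite set, and $|\eta|$ can be
taken arbitrarily small.
So one of these numbers is zero, that is, $y\in\{0,\dots,N-1\}$.

(2): Let $y=n\in\Zge$ and put $w=\lambda^n$.
Given $\eta\in E^\times$, choose $0<\epsilon\leq1$ with $2\epsilon\leq|\eta|_P$ for all $P\in X$.
Let $W_0,\dots,W_n$ be as in Lemma~\ref{cylinders}.
Put $i(P)=i$ for $P\in W_i$, and $i(P)=n$ for all other $P\in X$.
By Lemma~\ref{WA} there are $x,z\in F$ with
\begin{equation}\label{approx}
 \|(x-\lambda^{i(P)},\,z-i(P))\|_P<\epsilon\quad\mbox{for all }P\in X.
\end{equation}
Then $|x|_P\leq|\lambda|^n+1\leq|\lambda|^{n+1}$, which gives (F1).
Property (F2) follows from (N1) at a place in $W_0$.

To prove (F3), let $c,d,r\in E$ with $\eta\in rB$ and $\Near(x-c,z-d;r)$.
Note that $\epsilon\leq|r|_P$ for all $P\in X$.
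By (N2) and \eqref{approx} there is $P\in X$ such that, with $i=i(P)$,
\begin{equation}\label{inE}
 \|(\lambda^i-c,\,i-d)\|_P\leq2|r|_P.
\end{equation}
If $i=n$, then (N1) gives $\Near(w-c,y-d;\kappa r)$, since $4<|\kappa|$.
If $i<n$, then $P\in W_i$, so some $P'\in W_{i+1}$ has the same restriction to $E$ as $P$.
All elements occurring in \eqref{inE} lie in $E$. Hence \eqref{inE} also holds at $P'$.
Together with \eqref{approx} at $P'$ this yields
$$
 \|(x-\lambda c,\,z-d-1)\|_{P'}\leq\epsilon+2|\lambda||r|_{P'}\leq3|\lambda||r|_{P'}.
$$
Since $6|\lambda|<|\kappa|$, (N1) gives $\Near(x-\lambda c,z-d-1;\kappa r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $F$ is algebraic over $\Q$, we can view $X=\mathcal{S}^\tau_{\mathfrak p}(F)$ as a
subset of $M_p(F)$, where $p$ is the prime below $\mathfrak p$.
It is stable under $\Gal(F/E)$ because $K\subseteq E$.
The completion of $F$ at $P\in X$ is finite over $\Q_p$, so the stabilizer of $P$ is finite
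and its orbit is infinite.
If $p\neq\infty$, then $B=R^\tau_{\mathfrak p}(F)$.
If $p=\infty$, then $B=\{b:1-b^2\in R^\tau_{\mathfrak p}(F)\}$.
So $B$ is definable by Theorem~\ref{holomorphy}, and $\varphi_p(y)\vee\varphi_p(-y)$ defines
$\Z$ by Proposition~\ref{main}.
\end{proof}

\section{Subfields of Finite Index}\label{sec:finite}

\noindent
We now prove an analogue of the Artin--Schreier theorem for $F=\Qtot{S}$.

\begin{Lemma}\label{primeorder}
Let $\sigma\in\Gal(F/\Q)$ have prime order $\ell$.
Then $\infty\notin S$, and $\sigma$ is conjugate to the restriction of complex conjugation.
\end{Lemma}

\begin{proof}
The decomposition groups of $F/\Q$ above $S$ are trivial.
Let $q\notin S$ be a prime number.
By weak approximation, a monic separable polynomial over $\Q_q$ can be approximated by a monic
polynomial over $\Q$ that splits over $\Q_p$ for all $p\in S$.
By Krasner's lemma it follows that $F\Q_q=\Qa_q$.
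So the decomposition groups above $q$ are isomorphic to $\Gal(\Q_q)$, which is torsion free.
Thus, if $\sigma$ fixes a place of $F$, this place is archimedean and $\infty\notin S$, and
the claim follows.

Suppose that $\sigma$ fixes no place of $F$.
Choose a finite Galois extension $L/\Q$ in $F$ on which $\sigma$ is nontrivial.
Let $\Sigma$ consist of $S$, $\infty$, and the primes that ramify in $L$.
An inverse limit of nonempty finite sets is nonempty.
Hence there is a finite Galois extension $L'/\Q$ with $L\subseteq L'\subseteq F$ such that
$\sigma$ fixes no place of $L'$ above $\Sigma$.
Let $K'$ be the fixed field of $\sigma$ in $L'$.
Then $L'=K'L$ is cyclic of degree $\ell$ over $K'$.
This extension splits completely above $\Sigma$ and is unramified elsewhere.
Let $\chi\in H^1(K',\Z/\ell)$ be a character that defines it.

Each localization of $\chi$ is trivial or is an unramified character at a finite place, so it
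lifts to $\Z/\ell^2$.
The map $H^2(K',\Z/\ell)\to\prod_vH^2(K'_v,\Z/\ell)$ is injective.
Indeed, restriction to $K'(\mu_\ell)$ is injective since the degree is prime to $\ell$, and
over that field the Brauer--Hasse--Noether theorem applies.
Therefore $\chi$ lifts to some $\psi\in H^1(K',\Z/\ell^2)$.
At the places above $S$, the character $\psi$ takes values in $\ell\Z/\ell^2\cong\Z/\ell$.
The Grunwald--Wang theorem has no special case for prime order \cite[\S9.2]{NSW}.
So we can subtract a global character with values in $\ell\Z/\ell^2$ and assume that $\psi$
is trivial at these places.

Now $\psi$ defines a cyclic extension $M/K'$ of degree $\ell^2$ with $L'\subseteq M\subseteq F$.
Since $\sigma|_{L'}$ generates $\Gal(L'/K')$, the automorphism $\sigma|_M$ has order $\ell^2$.
This contradicts $\sigma^\ell=1$.
\end{proof}

\begin{Proposition}\label{finiteindex}
A proper subfield $E$ of $F=\Qtot{S}$ has finite index if and only if $\infty\notin S$ and
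$E$ is conjugate to $F\cap\R$.
In that case $F=E(\sqrt{-d})$ for a positive integer $d$, and $E$ is not normal over $\Q$.
\end{Proposition}

\begin{proof}
If $\infty\notin S$, weak approximation shows that $F$ contains an imaginary quadratic field
$\Q(\sqrt{-d})$, and also a cubic field with exactly one real embedding.
Hence $F=(F\cap\R)(\sqrt{-d})$, and $F\cap\R$ is not normal over $\Q$.

Conversely, let $G=\Gal(F/E)$ be finite and nontrivial.
By Lemma~\ref{primeorder} we have $\infty\notin S$, and every element of $G$ of prime order
moves $\sqrt{-d}$.
So $G$ embeds into $\Gal(\Q(\sqrt{-d})/\Q)$.
It is therefore generated by a conjugate of complex conjugation.
\end{proof}

\section{Decidability of the Real Part}\label{sec:real}

\noindent
In this section $S$ is a finite set of prime numbers, $E=\Qtot{S}\cap\R$, and $\Gamma=\Gal(E)$.
We show that $E$ is decidable by eliminating quantifiers one at a time.

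For $p\in S$ let $I_p$ be the set of all embeddings $\Qa\to\Qa_p$.
Let $I_\infty$ consist of the inclusion $\Qa\to\mathbb{C}$ only.
The letter $v$ runs over $S\cup\{\infty\}$.
An algebraic number lies in $E$ if and only if every $\iota\in I_v$ maps it into $\Q_v$, for all $v$.
Equivalently, $\Gamma$ is topologically generated by the decomposition groups of these embeddings.

\begin{Definition}
A \emph{cover} is a finite \'etale torsor $Y\to Z$ under a finite group $G$, acting on the right,
where $Z\subseteq\A^m$ is locally closed over $\Q$. We do not require $Y$ to be connected.
Let $Y_v$ be the set of points of $Y(\Qa_v)$ above $Z(\Q_v)$.
For $y\in Y_v$ let $D(y)\leq G$ be the subgroup with $\Gal(\Q_v)y=yD(y)$.

All points of $Y_v$ are rational over the compositum $N_v$ of the finitely many extensions
of $\Q_v$ of degree at most $|G|$.
A subset of $Y_v$ is \emph{definable} if it is definable without parameters in the pair
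$(N_v,\Q_v)$, which is interpretable in $\Q_v$.

Suppose that a finite family $\mathcal{C}_v$ of definable subsets of $Y_v$ is given for each $v$.
The \emph{pattern} of a point $y\in Y(\Qa)$ above $Z(E)$ is $\Pi(y)=(\Pi_v(y))_v$, where
$$
 \Pi_v(y)=\{C\in\mathcal{C}_v:\iota(y)\in C\mbox{ for some }\iota\in I_v\}.
$$
A \emph{basic set} is a set of the form
$\{z\in Z(E):\Pi(y)=\Pi\mbox{ for some $y$ above $z$}\}$.
Let $\mathcal{D}_m$ be the family of finite unions of basic subsets of $E^m$.
\end{Definition}

Each family $\mathcal{C}_v$ can be refined to a finite definable partition of $Y_v$ which is
permuted by $G$, and such that $D(y)$ has a constant value $D(C)$ on each member $C$.
We call the members of such a partition \emph{cells}.
The pattern with respect to cells determines the original pattern.
It also determines the action of $\Gamma$:
\begin{equation}\label{H}
 \Gamma y=yH,\qquad\mbox{where }H=\langle D(C):C\in\Pi_v(y),\ v\in S\cup\{\infty\}\rangle .
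\end{equation}
For $p\in S$, the set $I_p$ is stable under composition with $\Gal(\Q)$. Therefore
\begin{equation}\label{stable}
 \Pi_p(y)h=\Pi_p(yh)=\Pi_p(y)\qquad\mbox{whenever }h\in G\mbox{ and }yh\in\Gal(\Q)y.
\end{equation}

\begin{Lemma}\label{boolean}
The family $\mathcal{D}_m$ contains the zero sets of polynomials over $\Q$ and is closed
under Boolean operations.
\end{Lemma}

\begin{proof}
The trivial cover shows that $Z(E)\in\mathcal{D}_m$ for every locally closed $Z$.
Finitely many basic sets can be described, on each stratum of a common stratification of $\A^m$,
by a single cover with cells: take fibre products and refine.
The patterns of the points above $z\in Z(E)$ then form one $G$-orbit.
So $Z(E)$ is partitioned into finitely many basic sets, and each of the given sets meets $Z(E)$
in a union of these.
\end{proof}

\begin{Lemma}\label{projection}
The projection $E^{m+1}\to E^m$ maps $\mathcal{D}_{m+1}$ into $\mathcal{D}_m$.
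\end{Lemma}

\begin{proof}
Consider a basic set given by a cover $Y\to Z$ with cells and a pattern $\Pi$.
After stratifying we may assume that $Z$ maps onto a smooth irreducible locally closed
$Z_0\subseteq\A^m$, and that either $Z\to Z_0$ is finite \'etale or $Z$ is open in $Z_0\times\A^1$.

\medskip\noindent{\sc Case A: $Z\to Z_0$ is finite \'etale.}
Choose a connected cover $\hat Y\to Z_0$ that splits $Y\to Z_0$, and let
$s_1,\dots,s_N\colon\hat Y\to Y$ be the $Z_0$-morphisms.
If $\hat y$ lies above $a\in Z_0(E)$, then the $s_i(\hat y)$ are the points of $Y$ above $a$.
The point $s_i(\hat y)$ lies above $Z(E)$ if and only if $s_i(\iota(\hat y))\in Y_v$ for all $v$
and all $\iota\in I_v$.
Consider the pattern of $\hat y$ with respect to the sets $\hat Y_v\cap s_i^{-1}(C)$ and
$\hat Y_v\smallsetminus s_i^{-1}(Y_v)$.
It determines which $s_i(\hat y)$ lie above $Z(E)$, and what their patterns are.
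Hence the projection is in $\mathcal{D}_m$.

\medskip\noindent{\sc Case B: $Z$ is open in $Z_0\times\A^1$.}
For $a\in Z_0(\Q_v)$, the fibre of $Y_v$ over $a$ is a finite covering space of an open subset
of $\Q_v$.
By quantifier elimination in $\Q_v$, each cell has finite boundary in this fibre.
As $a$ varies, the images in $Z$ of these boundary points form a definable set of dimension
at most $\dim Z_0$, so they lie in a proper closed subset defined over $\Q$.
We remove it and treat it separately.
By noetherian induction on $Z_0$ and Case A, we may thus assume that every cell is open
in every fibre.
Shrinking $Z_0$ again, we may also assume that $Y\to Z_0$ factors as $Y\to Y_0\to Z_0$, where
$Y_0\to Z_0$ is finite \'etale and the fibres of $Y\to Y_0$ are smooth geometrically
irreducible curves. The group $G$ acts on $Y_0$.

Let $H\leq G$ be generated by the groups $D(C)$ with $C$ in $\Pi$.
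By \eqref{H} and \eqref{stable} we may assume that $\Pi_p$ is $H$-stable for $p\in S$ and that
$\Pi_\infty$ consists of one cell $C_\infty$, as otherwise the basic set is empty.
We claim that $a\in Z_0(E)$ lies in the projection if and only if some $y_0\in Y_0(\Qa)$ above
$a$ satisfies the following:
\begin{enumerate}
\item[(P1)] $\Gamma y_0=y_0H$.
\item[(P2)] For all $v$ and $\iota\in I_v$, the point $\iota(y_0)$ is in the image of some $C\in\Pi_v$.
\item[(P3)] For all $v$ and $C\in\Pi_v$, the image of $C$ contains $\iota(y_0)$ for some $\iota\in I_v$.
\end{enumerate}
Pass to a connected cover of $Z_0$ that splits $Y_0$, as in Case A, and apply \eqref{H} to it.
This shows that (P1)--(P3) define a set in $\mathcal{D}_m$.
They are necessary, since the image of a point with pattern $\Pi$ satisfies them.
It remains to show that they are sufficient.

Let $Y'$ be the union of the fibres of $Y\to Y_0$ over the points of $y_0H$, and let $U=Y'/H$.
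By (P1), $Y'$ is defined and connected over every sufficiently large number field $L\subseteq E$
over which $a$ is rational.
The curve $U$ is smooth and geometrically irreducible over $L$, and $Y'\to U$ is Galois with
group $H$.

Let $\iota\in I_v$ and $C\in\Pi_v$ be such that $\iota(y_0)$ is in the image of $C$.
Since $D(C)\leq H$, the points of $C$ above $\iota(y_0)$ map to $\Q_v$-rational points of $U$,
where $\Q_v$ is an $L$-algebra via $\iota$.
Their images form a nonempty open set $\Omega(\iota,C)\subseteq U(\Q_v)$.

For each $p\in S$ and $C\in\Pi_p$ choose $\iota_C\in I_p$ as in (P3).
This condition only involves the restriction of $\iota_C$ to the number field $\Q(y_0)$, and
$E/\Q$ is infinite.
So we can choose the $\iota_C$ with pairwise distinct restrictions to $E$.
Enlarge $L$ so that they induce distinct places of $L$.
We now impose the following local conditions on a point of $U$:
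\begin{itemize}
\item At the place induced by $\iota_C$, it lies in $\Omega(\iota_C,C)$.
\item At each other place of $L$ above $p\in S$, it lies in some $\Omega(\iota,C)$, where $\iota$
induces that place and $C\in\Pi_p$ is given by (P2).
\item At the real place $\iota\colon L\subseteq\R$, it lies in $\Omega(\iota,C_\infty)$.
\item For each $h\in H$, at a further place, it lies in an open set given by Lemma~\ref{Cheb}.
\end{itemize}
Theorem~\ref{MB} provides $L\subseteq L'\subseteq\Qa$ and $u\in U(L')$ satisfying these conditions.
The field $L'$ is totally $S$-adic and contained in $\R$, so $L'\subseteq E$.
Let $y\in Y'(\Qa)$ lie above $u$. Then $y$ lies above a point of $Z(E)$ that projects to $a$.

The image of $\Gal(L')$ in $H$ meets every conjugacy class, so it equals $H$.
By \eqref{stable}, $\Pi_p(y)$ is $H$-stable for $p\in S$.
For every $\iota\in I_p$, the local conditions give $\iota(y)\in Ch$ for some $C\in\Pi_p$ and $h\in H$.
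Hence $\Pi_p(y)\subseteq\Pi_p$.
Taking $\iota=\iota_C$ shows that $\Pi_p(y)$ contains an $H$-translate of each $C\in\Pi_p$.
Therefore $\Pi_p(y)=\Pi_p$.
Finally, $y\in C_\infty h$ for some $h\in H$.
So $yh^{-1}$ has pattern $\Pi$, as required.
\end{proof}

\begin{Proposition}\label{realpart}
The field $\Qtot{S}\cap\R$ is decidable.
\end{Proposition}

\begin{proof}
The descriptions in Lemmas \ref{boolean} and \ref{projection} are obtained by elimination theory
over $\Q$, quantifier elimination in the fields $\Q_v$, and computations in finite groups.
So they are effective.
Given a sentence, we can thus compute a description of a set in $\mathcal{D}_0$ which is nonempty
if and only if the sentence is true.
Consider a cover $Y\to{\rm Spec}\,\Q$ with cells.
A pattern $\Pi$ occurs if and only if $\Pi_\infty$ consists of one cell and some connected
component $Y_1$ of $Y$ has two properties: $Y_1(\mathbb{C})$ meets that cell, and for each
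$p\in S$ the cells met by $Y_1(\Qa_p)$ are exactly those in $\Pi_p$.
This can be decided in the fields $\Q_v$.
\end{proof}

\section{The Classification}

\noindent
We combine the previous sections.

\begin{proof}[Proof of Theorem \ref{thm1}]
The two forms of (2) are equivalent by the Artin--Schreier theorem.
If $E=\Qa$, the pair is decidable by \cite{vdD}.
If $E$ is real closed, then $O=\Za\cap E$ is isomorphic to the ring of real algebraic integers,
which is decidable by \cite{PS}.
The pair is interpretable in $O$: the field $E$ is the quotient field of $O$, and for $a,b\in E$
we have $a+b\sqrt{-1}\in\Za$ if and only if $2a\in O$ and $a^2+b^2\in O$.

Now let $[\Qa:E]=\infty$.
Passing to quotient fields, the pair interprets $(\Qa,\Za,E)$.
For a prime number $p$, apply Setting~\ref{setting} with $F=\Qa$ and $X=M_p(\Qa)$.
Then $B$ is the integral closure of $\Z_{(p)}$.
It is definable, since $b\in B$ if and only if $(1+ps)b\in\Za$ for some $s\in\Za$.

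Suppose that a place above $2$ and a place above $3$ both have finite $\Gal(E)$-orbits.
Then some finite extension of $E$ is henselian with respect to two independent valuations.
By a theorem of F.~K.~Schmidt \cite[Theorem 4.4.1]{EP} it is algebraically closed,
contradicting $[\Qa:E]=\infty$.
So $M_2(\Qa)$ or $M_3(\Qa)$ contains an infinite orbit.
By both parts of Proposition~\ref{main}, the formula $\varphi_2\vee\varphi_3$ defines $\Zge$.
Hence $\Z$ is defined by a formula independent of $E$, and the pair is undecidable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
All real closed subfields of $\Qa$ are conjugate, so (2) and (3) are equivalent by
Proposition~\ref{finiteindex}.
Assume (3).
If $E=\Qtot{S}$, the pair is decidable by \cite{Ershov}, see also \cite{Fehm2}.
Otherwise $E\cong\Qtot{S}\cap\R$ and $\Qtot{S}=E(\sqrt{-d})$.
The pair is then interpretable in $E$, so it is decidable by Proposition~\ref{realpart}.

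If (2) fails, then $\Qtot{S}/E$ is an infinite Galois extension.
Theorem~\ref{thm3} applies with $K=\Q$, $\tau=(1,1)$ and any $p\in S$.
The formula given in its proof needs no parameters and does not depend on $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(1): If $|\mathcal{S}|\leq1$, use \cite{Keisler} and the decidability of $\Qtot{S}$.
Otherwise choose $S,S'\in\mathcal{S}$ with $S'\not\subseteq S$, and let $E=\Qtot{S}\cap\Qtot{S'}$.
Some quadratic field splits at $S$ but not at all of $S'$, so $E\neq\Qtot{S}$.
Since $E$ is normal over $\Q$, it has infinite index in $\Qtot{S}$ by Proposition~\ref{finiteindex}.
Now apply Theorem~\ref{thm2}.

(2): The fixed ring of $\sigma$ is definable from $\sigma$.
If $\sigma^2\neq1$, the fixed field has index greater than two, hence infinite index, and $\Z$ is
definable.
If $\sigma^2=1$, then $\sigma$ is in turn definable from its fixed ring: for $x$ not fixed,
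$\sigma x$ is the unique $x'$ such that $x+x'$ and $xx'$ are fixed.
So the claim follows from Theorems \ref{thm1} and \ref{thm2}.
\end{proof}

\section{Definable Sets}

\noindent
Once $\Z$ is definable, the places allow us to recognize a tuple up to conjugation.

\begin{proof}[Proof of Theorem \ref{thm4}]
The rings $\Z$ and $\Q$ are definable, respectively interpretable, and so is every arithmetical
relation on them.
For the first assertion it therefore suffices to define the relation
``$\mathbf y$ is conjugate over $\Q$ to the tuple $\boldsymbol\alpha$ with code $j$'',
where $\mathbf y$ and $\boldsymbol\alpha$ are $n$-tuples from our structure and $j\in\Zge$.

\medskip\noindent{\sc The field $F=\Qtot{S}$.}
Fix $p\in S$ and let $X=M_p(F)$.
We claim that $\mathbf y$ is conjugate to $\boldsymbol\alpha$ if and only if for all
$\mathbf c\in\Q^n$ and $r\in\Q^\times$,
$$
 \Near(\mathbf y-\mathbf c;r)\ \Longrightarrow\
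 \|\boldsymbol\alpha-\mathbf c\|_P\leq|r|\mbox{ for some }P\in X.
$$
The right hand side is a computable condition on $(j,\mathbf c,r)$, so this will suffice.
If the tuples are conjugate, the implication follows from (N2).
If not, their images under the embeddings $F\to\Q_p$ form two disjoint finite subsets of $\Q_p^n$.
Take $|r|$ less than half the distance between these sets, and take $\mathbf c\in\Q^n$ at distance
less than $|r|/n$ from an image of $\mathbf y$.
By (N1) the implication fails.

\medskip\noindent{\sc The ring $\Za$.}
We claim that $\mathbf y$ is conjugate to $\boldsymbol\alpha$ if and only if for all prime numbers
$q$ and all $\mathbf c\in\Z^n$,
$$
 (q,\mathbf y-\mathbf c)\Za\neq\Za\ \Longrightarrow\ (q,\boldsymbol\alpha-\mathbf c)\Za\neq\Za.
$$
The left hand side is first-order, and the right hand side is arithmetical in $(j,q,\mathbf c)$.
Conjugate tuples clearly satisfy the condition.
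If the tuples are not conjugate, there is $f\in\Z[T_1,\dots,T_n]$ with $f(\mathbf y)=0$ and
$f(\boldsymbol\alpha)=N\in\Z\smallsetminus\{0\}$.
Choose $q\nmid N$ that splits completely in $\Q(\mathbf y)$, and choose $\mathbf c\in\Z^n$ congruent
to $\mathbf y$ modulo a prime ideal above $q$.
Then the left hand side holds and $q\mid f(\mathbf c)$.
The ideal on the right contains both $q$ and $N$, so the implication fails.

\medskip
For the second assertion, let $E$ be arithmetical and Galois over $\Q$.
Then $\Gal(\Q)$ acts on the pair by automorphisms, and the pair has an arithmetical presentation,
since $\Za$ and $\Qtot{S}$ are computable subsets of $\Qa$.
So every relation definable without parameters is invariant and arithmetical.
\end{proof}

\section{Diophantine Problems}

\noindent
Finally we prove Theorem~\ref{thm5}. Let $F=\Qtot{S}$ and $E=\Qtot{T}$, where $S\subseteq T$.

\begin{Lemma}\label{components}
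Let $U$ be a smooth connected quasi-projective $\Q$-scheme, and let $\Omega_v\subseteq U(\Q_v)$
be open for $v\in T$. The following are equivalent:
\begin{enumerate}
\item There is $u\in U(E)$ with $\iota(u)\in\Omega_v$ for all $v\in T$ and all embeddings
$\iota\colon E\to\Q_v$.
\item For each $v\in T$, the set $\Omega_v$ meets every component of $U\times_\Q\Qa_v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The conjugates of a point $u$ as in (1) meet every geometric component of $U$, which gives (2).
Conversely, let $k$ be the algebraic closure of $\Q$ in the function field of $U$.
By (2), every $v\in T$ splits completely in $k$.
Now apply Theorem~\ref{MB} to the geometrically irreducible $k$-variety $U$.
\end{proof}

If the sets $\Omega_v$ are given by formulas, then (2) is decidable.
Indeed, a generator of $k$ is a regular function on $U$, and (2) says that it takes
$[k:\Q]$ distinct values on each $\Omega_v$.

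\begin{proof}[Proof of Theorem \ref{thm5}]
The system defines a locally closed subset $V\subseteq\A^m\times\A^n$.
After an effective stratification we may assume that its projection to $\A^m$ factors as
$V\to W'\to W$, where $W\subseteq\A^m$ is smooth and connected, $W'\to W$ is finite \'etale,
and $V\to W'$ is smooth with geometrically irreducible fibres.
Choose a connected finite \'etale Galois cover $\hat W\to W$, with group $G$, that splits $W'$.

Consider the finitely many pairs $(U,U')$, where $U=\hat W/D$ for a subgroup $D\leq G$ and $U'$ is
a connected component of $W'\times_WU$.
For $v\in S$ let $\Omega_v$ be the set of $u\in U(\Q_v)$ such that every geometric point of $U'$
above $u$ is $\Q_v$-rational and has an image in $W'$ that lifts to $V(\Q_v)$.
This set is open, because $U'\to U$ is finite \'etale and $V\to W'$ is smooth.
For $v\in T\smallsetminus S$ let $\Omega_v=U(\Q_v)$.
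We claim that $V$ meets $E^m\times F^n$ if and only if condition (1) of Lemma~\ref{components}
holds for one of these pairs. This gives the algorithm.

Let $u\in U(E)$ satisfy that condition, and let $u'\in U'(\Qa)$ lie above $u$.
For $v\in S$, every embedding $\Qa\to\Qa_v$ maps $u'$ to a $\Q_v$-rational point.
So $L=\Q(u')$ is contained in $F$.
The fibre of $V$ over the image of $u'$ in $W'$ is a smooth geometrically irreducible $L$-variety
with points in all completions of $L$ above $S$.
By Theorem~\ref{MB} it has an $F$-rational point, and this point lies in $E^m\times F^n$.

Conversely, let $(\mathbf x,\mathbf y)\in E^m\times F^n$ be a point of $V$, with image
$\mathbf x'\in W'(F)$.
Choose $\hat{\mathbf x}\in\hat W(\Qa)$ above $\mathbf x$, and let $D\leq G$ satisfy
$\Gal(E)\hat{\mathbf x}=\hat{\mathbf x}D$.
The image $u$ of $\hat{\mathbf x}$ in $U=\hat W/D$ is $E$-rational.
Let $U'$ be the component that contains $(\mathbf x',u)$.
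Since $\Gal(E)$ maps onto $D$, it acts transitively on the points of $U'$ above $u$.
As $F/\Q$ is normal, all these points are $F$-rational, and their images in $W'$ lift to $V(F)$.
For $v\in S$, every embedding $\iota\colon E\to\Q_v$ extends to an embedding $F\to\Q_v$.
Hence $\iota(u)\in\Omega_v$, which proves the claim.

The last assertion of the theorem follows from the negative solution of Hilbert's tenth
problem over $\Z$.
\end{proof}

\begin{thebibliography}{GPR95}

\bibitem[Che80]{Cherlin} G.~Cherlin, \emph{Rings of continuous functions: decision problems},
in: Model Theory of Algebra and Arithmetic, Lecture Notes in Math. 834, Springer, 1980.

\bibitem[CJ86]{CJ} G.~Cherlin and M.~Jarden, \emph{Undecidability of some elementary theories
over PAC fields}, Ann. Pure Appl. Logic 30 (1986).

\bibitem[vdD88]{vdD} L.~van den Dries, \emph{Elimination theory for the ring of algebraic
integers}, J. Reine Angew. Math. 388 (1988).

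\bibitem[Eke90]{Ekedahl} T.~Ekedahl, \emph{An effective version of Hilbert's irreducibility
theorem}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990.

\bibitem[EP05]{EP} A.~J.~Engler and A.~Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[Ers96]{Ershov} Yu.~L.~Ershov, \emph{Nice local-global fields I},
Algebra and Logic 35 (1996).

\bibitem[Feh13]{Fehm} A.~Fehm, \emph{Elementary geometric local-global principles for fields},
Ann. Pure Appl. Logic 164 (2013), arXiv:1408.4231.

\bibitem[Feh17]{Fehm2} A.~Fehm, \emph{The elementary theory of large fields of totally
$\mathfrak S$-adic numbers}, J. Inst. Math. Jussieu 16 (2017), arXiv:1408.4234.

\bibitem[FHV94]{FHV} M.~D.~Fried, D.~Haran and H.~V\"olklein, \emph{Real Hilbertianity and the
field of totally real numbers}, Contemp. Math. 174 (1994).

\bibitem[FJ08]{FJ} M.~D.~Fried and M.~Jarden, \emph{Field Arithmetic}, third edition,
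Springer, 2008.

\bibitem[FS76]{FS} M.~Fried and G.~Sacerdote, \emph{Solving diophantine problems over all residue
class fields of a number field and all finite fields}, Ann. of Math. 104 (1976).

\bibitem[GPR95]{GPR} B.~Green, F.~Pop and P.~Roquette, \emph{On Rumely's local-global principle},
Jahresber. Deutsch. Math.-Verein. 97 (1995).

\bibitem[Kei64]{Keisler} H.~J.~Keisler, \emph{Complete theories of algebraically closed fields
with distinguished subfields}, Michigan Math. J. 11 (1964).

\bibitem[MRS23]{MRS} B.~Mazur, K.~Rubin and A.~Shlapentokh, \emph{Defining $\Z$ using unit
groups}, arXiv:2303.02521.

\bibitem[MB89]{MB} L.~Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem II},
Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of Number Fields},
second edition, Springer, 2008.

\bibitem[PR84]{PR} A.~Prestel and P.~Roquette, \emph{Formally $p$-adic Fields},
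Lecture Notes in Math. 1050, Springer, 1984.

\bibitem[PS91]{PS} A.~Prestel and J.~Schmid, \emph{Decidability of the rings of real algebraic and
$p$-adic algebraic integers}, J. Reine Angew. Math. 414 (1991), 141--148.

\bibitem[RoA59]{ARobinson} A.~Robinson, \emph{Solution of a problem of Tarski},
Fund. Math. 47 (1959).

\bibitem[RoJ62]{JRobinson} J.~Robinson, \emph{On the decision problem for algebraic rings},
in: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962.

\bibitem[RoR51]{RMRobinson} R.~M.~Robinson, \emph{Undecidable rings},
Trans. Amer. Math. Soc. 70 (1951).

\bibitem[Rum86]{Rumely} R.~Rumely, \emph{Arithmetic over the ring of all algebraic integers},
J. Reine Angew. Math. 368 (1986).

\bibitem[Spr26]{Springer} C.~Springer, \emph{Definability and undecidability via the torsion
subgroup of units}, arXiv:2609.27210.

\end{thebibliography}

\end{document}
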